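\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[Euler limit of the Enskog equation]{Uniform estimates and compressible Euler limit of the Enskog equation for dense gases}
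\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For the Enskog equation in the dense regime, where the molecular diameter and the mean free path have the same order $\eps$, we prove Sobolev estimates which are uniform in $\eps$. They yield the compressible Euler limit with the non-ideal pressure $p=\rho\theta(1+\frac{2\pi}{3}\rho\chi(\rho))$, at the optimal rate $O(\eps)$ and with no Hilbert expansion. The flow may have arbitrary amplitude. The result holds as long as the flow stays in $H^4$ and its density satisfies an explicit stability condition, and we show that this condition cannot be dropped. We also prove that the stress and the heat flux of the solution obey the laws of Newton and Fourier, with Enskog's transport coefficients, up to $O(\eps^2)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Enskog equation}
In the Boltzmann equation two colliding molecules sit at the same point, so the fluid derived from it is an ideal gas. The classical kinetic model of a dense gas, in which the molecules keep their size, is due to Enskog \cite{Enskog}. For hard spheres of diameter $\eps$ it reads
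\begin{equation}\label{enskog}
\partial_tF+v\cdot\nabla_xF=\tfrac1\eps E_\eps(F),\qquad x\in\T^3=(\R/2\pi\mathbb Z)^3,\quad v\in\R^3 .
\end{equation}
With $\rho=\int F\bd v$, the collision operator is defined for $\sigma\ge0$ by
\[
E_\sigma(F)=\iint_{\R^3\times\mathbb S^2}\chi\big(\rho(x+\tfrac\sigma2\omega)\big)\big[\xi_-F(x,v')F(x+\sigma\omega,v_*')-\xi_+F(x,v)F(x+\sigma\omega,v_*)\big]\bd\omega\bd v_*,
\]
where
\[
\xi=(v-v_*)\cdot\omega,\qquad \xi_\pm=\max(\pm\xi,0),\qquad v'=v-\xi\omega,\qquad v_*'=v_*+\xi\omega .
\]
The Enskog factor $\chi$ is a given smooth positive function on an interval $(0,\rho_{\max})$, and densities are always assumed to lie in this interval. The case $\chi\equiv1$ is called the Boltzmann--Enskog equation. The density $\rho$ counts the spheres in a volume $\eps^3$, so the packing fraction $\varphi=\pi\rho/6$ is of order one. The mean free path is then comparable to the diameter, and $\eps$ is also the Knudsen number.

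Most of the mathematical work on \eqref{enskog} concerns a fixed diameter, or the dilute limit toward the Boltzmann equation. We refer to Arkeryd and Cercignani \cite{AC} and to the monograph \cite{BLPT}. R\'esibois \cite{Resibois} proved an $H$-theorem for the revised equation of van Beijeren and Ernst \cite{vBE}. No $H$-theorem is known for \eqref{enskog} with a general $\chi$.

This paper has two goals. The first is to derive the Euler equations of a dense gas from \eqref{enskog}. The second is to justify Enskog's formulas for its viscosities and heat conductivity.

\subsection{Compressible Euler limit}
Formally, as $\eps\to0$, $F$ tends to a local Maxwellian whose parameters solve
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\divg(\rho u)=0,\\
\partial_t(\rho u)+\divg(\rho u\otimes u)+\nabla p=0,\\
\partial_t(\rho e)+\divg(\rho eu+pu)=0,
\end{cases}
\qquad
\begin{aligned}
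&e=\tfrac12|u|^2+\tfrac32\theta,\\
&p=\rho\theta\big(1+b\rho\chi(\rho)\big),\quad b=\tfrac{2\pi}3 ,
\end{aligned}
\end{equation}
see \cite[Chapter 16]{CC}. For the Boltzmann equation, where $p=\rho\theta$, smooth Euler flows have been obtained in two ways.
\begin{enumerate}
\item One builds special solutions around a given flow by the Hilbert expansion. This is the method of Caflisch \cite{Caflisch}, extended by Lachowicz \cite{L87} and by Guo, Jang and Jiang \cite{GJJ}.
\item One estimates the solutions uniformly in $\eps$ and then passes to the limit. Nishida \cite{Nishida} did this for analytic data near a constant state. For the Landau equation near a constant state, Duan, Yang and Yu \cite{DYY} worked in Sobolev spaces. See also Bae and Kim \cite{BK} for the incompressible Euler limit.
\end{enumerate}
The derivation from Newton's laws by Deng, Hani and Ma \cite{DHM} goes through the Boltzmann equation, so it also produces an ideal gas.

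For the Enskog equation, the closest earlier work is that of Lachowicz \cite{L98}. He derived the fluid systems formally for several relations between the diameter and the mean free path, and proved a convergence theorem in one of the cases. Incompressible limits for $\chi\equiv1$ were studied in \cite{JL}, and the local conservation laws in \cite{CCG}. To our knowledge, \eqref{euler} has not been derived for flows of finite regularity and arbitrary amplitude, and the range of densities for which such a derivation is possible has not been identified.

The obstacle is the operator $\eps^{-1}(E_\eps-E_0)$. It is nonlocal and of first order in $x$. It has size $\eps^{-1}$ at wave length $\eps$, and it acts on the fluid part of the solution, which $E_0$ does not damp. In Sobolev spaces it cannot be treated as a perturbation. In fact it can destabilize a constant state at which \eqref{euler} is hyperbolic (Theorem \ref{thm-unstable}).

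Our proof is of type (2). It uses the method by which Jiang and Zhang \cite{JZ} obtained a convergence rate for the diffusive limit of the Vlasov--Poisson--Boltzmann system without a Hilbert expansion. In that work, following Guo \cite{Guo}, the singular field term is turned into a time derivative by the continuity equation and is added to the energy. The rate then comes from comparing the solution directly with its limit. The uniform estimates control the kinetic part, and the integration by parts in time is arranged so that it falls only on the limit solution.

We show that the part of the linearized Enskog operator which has no sign is also a field term, with a potential of range $\eps$. The same method can then be carried out around a flow of large amplitude. At a constant state, this mean field and the corresponding inner product are known in the physics literature \cite{dSC}. The other borrowed tools are the macro--micro decomposition of Liu, Yang and Yu \cite{LYY} and Caflisch's splitting of large velocities \cite{Caflisch}, with a cut-off in the spirit of \cite{GMM}.

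\subsection{Transport coefficients of a dense gas}
Enskog introduced his equation in order to compute how the transport coefficients depend on the density. His formulas, which include a bulk viscosity, come from a formal Chapman--Enskog expansion \cite{Enskog,CC}. We prove that they describe the stress and the heat flux of the actual solutions of \eqref{enskog} after the initial layer. This also shows that our rate in the Euler limit is optimal.

\section{Settings on the collision operator}
\subsection{Linearization around a local Maxwellian}
Let $\psi=(1,v,\frac12|v|^2)$ and $\cT=\partial_t+v\cdot\nabla_x$. To a distribution $F$ we associate
\[
U=\int\psi F\bd v=(\rho,\rho u,\rho e),\qquad M=M[U]=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-\frac{|v-u|^2}{2\theta}},\qquad G=F-M .
\]
We call $f$ \emph{microscopic} if $\int\psi f\bd v=0$. Thus $G$ is microscopic. The differential of $U\mapsto M[U]$ is written $M_U$. It satisfies $\int\psi M_UV\bd v=V$ for $V\in\R^5$, so that $Pf=M_U\int\psi f\bd v$ is a projection.

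For a function $\Phi(x,v,v_*,\omega)$ put
\[
\cC[\Phi]=\iint\big[\xi_-\Phi(x,v',v_*',\omega)-\xi_+\Phi(x,v,v_*,\omega)\big]\bd\omega\bd v_*=:\cC^+[\Phi]-\cC^-[\Phi].
\]
We write $\cC_\sigma(c;f,g)$ for $\cC[\Phi]$ with $\Phi=c(x+\frac\sigma2\omega)f(x,v)g(x+\sigma\omega,v_*)$. Then $E_\sigma(F)=\cC_\sigma(\chi(\rho);F,F)$, and $Q=Q^+-Q^-=\cC_0(1;\cdot,\cdot)$ is the Boltzmann operator. For fixed $\omega$, the map $(v,v_*)\mapsto(v',v_*')$ is a measure preserving involution which changes the sign of $\xi$. Hence
\begin{equation}\label{mass}
\int\cC[\Phi]\bd v=0 .
\end{equation}
The linearization of $E_\sigma$ at a local Maxwellian $M$ is
\[
\cL_\sigma Z=\cC_\sigma(\chi(\rho);Z,M)+\cC_\sigma(\chi(\rho);M,Z)+\cC_\sigma\Big(\chi'(\rho)\int Z\bd v;M,M\Big).
\]
We abbreviate $\cL=\cL_\eps$ and $L=\cL_0=\chi(\rho)\big(Q(\cdot,M)+Q(M,\cdot)\big)$.

\subsection{Functional spaces and properties of the kernel}
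Fix $q>0$ and let $w=\langle v\rangle^2e^{q|v|^2}$, where $\langle v\rangle^2=1+|v|^2$. The spaces $X^\ell$ and $X^\ell_\pm$ have the norms
\[
\|f\|_\ell^2=\int w^2\|f(\cdot,v)\|_{H^\ell(\T^3)}^2\bd v,\qquad \|f\|_{\ell,\pm}=\|\langle v\rangle^{\pm1/2}f\|_\ell ,
\]
and $\cX^\ell_T=C([0,T];X^\ell)\cap L^2(0,T;X^\ell_+)$. Without an index, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to unweighted $L^2$. The derivatives $\partial^\alpha$ and $\nabla$ act on $x$. Free transport is an isometry of all these spaces. So if $f\in L^2X^\ell_+$ and $\cT f\in L^2X^\ell_-$, then $f\in\cX_T^\ell$ and the usual energy identity holds. We use three further facts.

\smallskip
{\bf 1. The linearized Boltzmann operator} (Grad \cite{Grad}). For a Maxwellian $M$, the operators $g\mapsto M^{-1/2}Q^+(\sqrt Mg,M)$ and $g\mapsto M^{-1/2}Q^\pm(M,\sqrt Mg)$ are bounded on $L^2(\R^3)$. The operator $L^\sharp=M^{-1/2}LM^{1/2}$ is self-adjoint and nonpositive. Its kernel is spanned by $\psi\sqrt M$, and it has a spectral gap. By scaling, the constants are locally uniform in $U$.

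\smallskip
{\bf 2. Products in $x$} (see \cite[Chapter 2]{Majda}). On $\T^3$ we have $H^2\subset L^\infty$ and
\begin{align}
\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_n}f_n\|&\lesssim\sum_i\|f_i\|_{H^\ell}\prod_{l\ne i}\|f_l\|_{L^\infty},&&\textstyle\sum|\alpha_i|\le\ell,\label{moser1}\\
\|[\partial^\alpha,c]f\|&\lesssim\|\nabla c\|_{L^\infty}\|f\|_{H^{\ell-1}}+\|c\|_{H^\ell}\|f\|_{L^\infty},&&|\alpha|\le\ell,\label{moser2}\\
\|[\partial^\alpha,c]f\|&\lesssim\|c\|_{H^\ell}\|f\|_{H^{|\alpha|-1}},&&1\le|\alpha|\le\ell,\ \ \ell\ge3.\label{moser3}
\end{align}
If $c$ is smooth and $U$ takes values in a compact subset of its domain, then $\|c(U)\|_{H^\ell}\lesssim1+\|U\|_{H^\ell}$. The right-hand sides do not change when the factors are translated separately.

\smallskip
{\bf 3. The collision integral.} The next lemma transfers each of these inequalities to $\cC_\sigma$, uniformly in $\sigma$.

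\begin{lemma}\label{lem-coll}
Suppose that $\|\Phi(\cdot,v,v_*,\omega)\|_{H^\ell}\le f(v)g(v_*)$. Then
\[
\|\cC^+[\Phi]\|_\ell\lesssim\|wf\|\,\|wg\|,\qquad \|\cC[\Phi]\|_{\ell,-}\lesssim\|\langle v\rangle^{1/2}wf\|\,\|wg\| .
\]
\end{lemma}
\begin{proof}
By Minkowski's inequality, $\|\cC^\pm[\Phi](\cdot,v)\|_{H^\ell}\le Q^\pm(f,g)(v)$. Clearly $Q^-(f,g)\lesssim\langle v\rangle f\|wg\|$. For the gain term, conservation of energy gives
\[
\Theta:=\frac{w(v)}{w(v')w(v_*')}\le e^{-q|v_*|^2}\big(\langle v'\rangle^{-2}+\langle v_*'\rangle^{-2}\big).
\]
For fixed $v,v_*$, both $\omega\mapsto v'$ and $\omega\mapsto v_*'$ carry $|v-v_*|\xi_+\bd\omega$ to the surface measure of the sphere with diameter $[v,v_*]$. The integral of $\langle\cdot\rangle^{-4}$ over a sphere is bounded independently of the sphere. Therefore $\iint\xi_+^2\Theta^2\bd\omega\bd v_*\lesssim1$. By the Cauchy--Schwarz inequality,
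\[
(wQ^+(f,g))^2(v)\lesssim\iint(wf)^2(v')(wg)^2(v_*')\bd\omega\bd v_* .
\]
It remains to integrate in $v$ and to change variables to $(v',v_*')$.
\end{proof}

\section{Main results}
\subsection{Main results on the fluid limit}
The average $\sA_R$ over balls of radius $R$ multiplies $e^{in\cdot x}$ by $\widehat\sA(R|n|)$, where $\widehat\sA(k)=3(\sin k-k\cos k)/k^3$. We call a density $\rho$ \emph{stable} if
\begin{equation}\label{stable}
\cS(\rho,k):=1+2b\rho\chi(\rho)\,\widehat\sA(k)+b\rho^2\chi'(\rho)\,\widehat\sA(k/2)>0\qquad\text{for all }k\ge0 .
\end{equation}
Since $\cS\to1$ as $k\to\infty$, the stable densities form an open set, and $\cS$ has a positive lower bound on its compact subsets. Moreover $\partial_\rho p=\theta\cS(\rho,0)$. So at stable densities \eqref{euler} is symmetrizable, with symmetrizer $\mathrm{diag}(\partial_\rho p/\rho,\rho I,3\rho/2\theta)$ in the variables $(\rho,u,\theta)$, and it is locally well posed \cite{Majda}.

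\begin{theorem}[Uniform estimates and convergence rate]\label{thm-main}
Let $s\ge4$ be an integer. Let $\bar U\in C([0,T];H^s)$ be a solution of \eqref{euler} whose temperature is positive and whose density is stable at every point. Put $\bar M=M[\bar U]$ and fix $0<q<1/(4\max\bar\theta)$.

There are positive constants $\delta,\eps_0,\lambda,C$ with the following property. If $\eps\le\eps_0$, $F_0\ge0$ and $\|F_0-\bar M(0)\|_s\le\delta$, then \eqref{enskog} has a unique solution $F\in\cX^s_T$ with $F(0)=F_0$. It is nonnegative, and for $0\le t\le T$,
\begin{align}
\|F(t)\|_s&\le C,\label{main1}\\
\|U(t)-\bar U(t)\|_{H^{s-2}}&\le C\big(\eps+\|U(0)-\bar U(0)\|_{H^{s-2}}\big),\label{main2}\\
\|G(t)\|_{s-2}&\le C\big(\eps+e^{-\lambda t/\eps}\|G(0)\|_{s-2}\big).\label{main3}
\end{align}
In particular, if $U(0)=\bar U(0)$, then $\|F(t)-\bar M(t)\|_{s-2}\lesssim\eps+e^{-\lambda t/\eps}\|G(0)\|_{s-2}$.
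\end{theorem}

\begin{remark}
No smallness is assumed on $T$, on the amplitude of $\bar U$, or on the variation of the temperature. Since $\delta$ does not depend on $\eps$, the data may have a kinetic part which does not vanish in the limit.
\end{remark}

\begin{remark}\label{rem-examples}
The minimum of $\widehat\sA$ is about $-0.086$, and $b\rho=4\varphi$. For $\chi\equiv1$, condition \eqref{stable} therefore holds for all $\varphi\le1$, hence at every physical density. For the Carnahan--Starling factor $\chi=(1-\varphi/2)/(1-\varphi)^3$ it holds for $\varphi\le0.3$, because the two coefficients in \eqref{stable} are then positive with sum less than $10$. It fails at $\varphi=0.45$, $k=4\pi$, although $\partial_\rho p>0$ there. Conditions of this kind go back to Kirkwood's theory of freezing \cite{KM}.
\end{remark}

The moments of $F$ satisfy exact conservation laws (Section \ref{sec-cons}). Their fluxes define the stress tensor $\sP$ and the heat flux $\sq$ of the solution, see \eqref{totalflux}. Let $\mu_0(\theta)$ and $\kappa_0(\theta)$ be the viscosity and the heat conductivity of the Boltzmann operator $Q$. With $Y=b\rho\chi(\rho)$, Enskog's coefficients are
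\begin{equation}\label{coeff}
\zeta=\tfrac49\rho^2\chi\sqrt{\pi\theta},\qquad \mu=\frac{\mu_0}{\chi}\big(1+\tfrac25Y\big)^2+\tfrac35\zeta,\qquad \kappa=\frac{\kappa_0}{\chi}\big(1+\tfrac35Y\big)^2+\tfrac32\zeta .
\end{equation}
Write $\mathsf D(u)=\nabla u+\nabla u^{\mathsf T}-\frac23(\divg u)I$.

\begin{theorem}[Enskog's constitutive laws]\label{thm-ns}
In Theorem \ref{thm-main}, assume also that $\|U(0)-\bar U(0)\|_{H^{s-2}}\le\eps$. Then, for $4\lambda^{-1}\eps|\ln\eps|\le t\le T$,
\[
\big\|\sP-pI+\eps\big(\mu\,\mathsf D(u)+\zeta(\divg u)I\big)\big\|+\|\sq+\eps\kappa\nabla\theta\|\lesssim\eps^2 ,
\]
where $\rho,u,\theta$ are the density, velocity and temperature of $F(t)$.
\end{theorem}

\begin{remark}
The proof gives $\|G-\eps\bar G\|_0\lesssim\eps^2$, where $\bar G(t)$ vanishes only if $\mathsf D(\bar u(t))$ and $\nabla\bar\theta(t)$ both vanish. Since $\|G\|_0\lesssim\|F-\bar M\|_0$, the rate $\eps$ in Theorem \ref{thm-main} cannot be improved.
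\end{remark}

\subsection{Main result on the unstable densities}
\begin{theorem}[Necessity of the stability condition]\label{thm-unstable}
Let $\bar M$ be a constant Maxwellian with $\bar u=0$ and $4q\bar\theta<1$. Suppose that $\cS(\bar\rho,k_0)<0$ for some $k_0>0$. Let $s\ge4$, $d\ge1$ and $\gamma>0$. For $\eps=k_0/n$, with $n$ a large integer, there are a time $t_\eps\lesssim\eps|\ln\eps|$ and a nonnegative solution $F\in\cX^s_{t_\eps}$ of \eqref{enskog} such that
\[
\|F(0)-\bar M\|_s\le\eps^d,\qquad\|F(t_\eps)-\bar M\|_0\ge\eps^\gamma,\qquad\|F(t_\eps)\|_1\ge\eps^{\gamma-1}.
\]
\end{theorem}

\begin{remark}
At such a density the uniform bound fails, and so does every algebraic rate of convergence. We do not treat the borderline densities, at which $\min_k\cS=0$. Nor do we treat flows with shocks or the revised equation of \cite{vBE}.
\end{remark}

\section{Analysis of the linear equation}\label{sec-linear}
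In this section $\mathcal K$ is a compact set of states with stable density and $0<\theta<1/(4q)$. We are given $T'\le T$ and
\begin{equation}\label{standing}
U:[0,T']\times\T^3\to\mathcal K,\qquad|\partial_tU|+|\nabla U|\le A ,
\end{equation}
and we put $M=M[U]$. The constants depend only on $\mathcal K,A,T,q,\chi$, and $\eps$ is small in terms of these. There is $q'>q$ such that $\sqrt{M[U]}$ and each of its derivatives in $U$ are $O(e^{-q'|v|^2})$ on $\mathcal K$.

\subsection{Comparison with the linear Boltzmann equation}
The operator $\cL$ is not symmetric in $L^2(M^{-1})$, and it involves Maxwellians at different points. We first replace it by a model in which all Maxwellians are evaluated at the point of contact. Write
\[
y=x+\eps\omega,\qquad z=x+\tfrac\eps2\omega,\qquad m=\sqrt{M(z,v)},\qquad m_*=\sqrt{M(z,v_*)},\qquad\chi_z=\chi(\rho(z)).
\]
For a function $g(x,v)$, set
\[
\Sigma=g(x,v)m_*+m\,g(y,v_*),\qquad r=\int\sqrt Mg\bd v,\qquad j=\int(v-u)\sqrt Mg\bd v ,
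\]
and let $\Sigma'$ be $\Sigma$ evaluated at $(v',v_*')$. The model operator is
\[
\cL^\sharp g=\iint\chi_zm_*\big[\xi_-\Sigma'-\xi_+\Sigma+\tfrac12\xi m_*g(x,v)\big]\bd\omega\bd v_*-\rho\chi'(\rho)\sqrt M\,(v-u)\cdot\int\omega\,r(z)\bd\omega .
\]
It is the sum of the multiplier $-\frac12\iint\chi_z|\xi|m_*^2\approx-\langle v\rangle$ and an operator bounded on $L^2$. To see this, bound $m$ by $Ce^{-q'|v|^2}$, take the $L^2_x$ norm inside the integral, and use Grad's bounds for the Maxwellian $e^{-2q'|v|^2}$. Finally put
\[
c_1=2b\chi(\rho),\qquad c_2=b\rho\chi'(\rho),\qquad \sA^1=\sA_\eps,\qquad\sA^2=\sA_{\eps/2}.
\]

\begin{lemma}\label{lem-model}
Let $\mathcal Jg=\eps^{-1}\big(\cL(\sqrt Mg)-\sqrt M\cL^\sharp g\big)-(\cT\sqrt M)g$. Then $\|\mathcal Jg\|_0\lesssim\|g\|$. If $\langle v\rangle^{1/2}g\in L^2$, then
\begin{equation}\label{form}
\langle\cL^\sharp g,g\rangle=-\frac14\int\chi_z\xi_+(\Sigma'-\Sigma)^2-\eps\sum_{i=1,2}\langle j,c_i\nabla\sA^ir\rangle+O(\eps)\|g\|^2 ,
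\end{equation}
the first integral being over $(x,v,v_*,\omega)$. If $U$ is constant, then $\mathcal J$ and the error term vanish, for every $\eps$.
\end{lemma}

\begin{remark}
The second term in \eqref{form} is the work of a force field generated by $r$. After division by $\eps$ it can be as large as $\eps^{-1}\|g\|^2$, and it has no sign. It plays the role of the electric field in \cite{JZ}.
\end{remark}

\begin{proof}
Both $\cL(\sqrt Mg)$ and $\sqrt M\cL^\sharp g$ are integrals over $(\omega,v_*)$ of linear combinations of
\[
g(x,v),\quad g(y,v_*),\quad g(x,v'),\quad g(y,v_*'),\quad r(z).
\]
The coefficients are smooth functions of $U(x),U(y),U(z)$. Suppose that $U(y)$ and $U(z)$ are replaced by $U(x)$ in them. Then the two integrals agree, because $M(v')M(v_*')=M(v)M(v_*)$ and $\int\xi\bd\omega=0$. Each coefficient contains square roots of Maxwellians at both $v$ and $v_*$, or at both $v'$ and $v_*'$. By \eqref{standing}, the replacement changes it by at most $C\eps\,e^{-q''(|v|^2+|v_*|^2)}$, where $q<q''<q'$. The Cauchy--Schwarz inequality and the change of variables to $(v',v_*')$ now bound the first part of $\mathcal Jg$. For the second part, note that $w\,\cT\sqrt M$ is bounded.

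The exchange $(x,v,v_*,\omega)\mapsto(y,v_*,v,-\omega)$ preserves the measure and leaves $z,\xi,\Sigma,\Sigma'$ unchanged. Using it first, and then the collision involution, we obtain
\[
\int\chi_zm_*g(x,v)[\xi_-\Sigma'-\xi_+\Sigma]=\frac12\int\chi_z\xi_+(\Sigma'\Sigma-\Sigma^2)=-\frac14\int\chi_z\xi_+(\Sigma'-\Sigma)^2-\frac14\int\chi_z\xi\Sigma^2 .
\]
Expand $\Sigma^2$ in the last term. The two squares give $-\frac12\int\chi_z\xi m_*^2g(x,v)^2$, which cancels the third term in the bracket defining $\cL^\sharp$. In the cross term, write $\xi=(v-u(z))\cdot\omega-(v_*-u(z))\cdot\omega$ and use the exchange again. This gives
\[
-\iint\chi_z\,\omega\cdot\Big(\int(v-u(z))\,m\,g(x,v)\bd v\Big)\Big(\int m_*g(y,v_*)\bd v_*\Big)\bd\omega\bd x .
\]
Up to $O(\eps)\|g\|^2$, this equals $-\int\chi(\rho)\,j\cdot\int\omega\,r(y)\bd\omega\bd x$. By the divergence theorem,
\begin{equation}\label{gradA}
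\int_{\mathbb S^2}\omega\,r(x+R\omega)\bd\omega=2bR\,\nabla\sA_Rr(x).
\end{equation}
Apply this with $R=\eps$ to the cross term, and with $R=\eps/2$ to the last term of $\cL^\sharp$. This proves \eqref{form}.
\end{proof}

\subsection{Estimates}
Define the self-adjoint operator $\sW=\frac12\sum_i(c_i\sA^i+\sA^ic_i)$ and the energy
\[
\mathcal E(g)=\|g\|^2+\langle\sW r,r\rangle .
\]

\begin{lemma}\label{lem-energy}
For small $\eps$, we have $\|g\|^2\lesssim\mathcal E(g)\lesssim\|g\|^2$.
\end{lemma}
\begin{proof}
The upper bound is clear. Take a finite smooth partition $\sum\phi_l^2=1$ of $\T^3$, independent of $\eps$, with supports of small diameter. Since $[\sA^i,\phi_l]=O(\eps)$ on $L^2$,
\[
\langle(\rho^{-1}+\sW)r,r\rangle=\sum_l\langle(\rho^{-1}+\sW)\phi_lr,\phi_lr\rangle+O(\eps)\|r\|^2 .
\]
In the $l$-th term, freeze $\rho$ at a value $\rho_l$ that it takes on the support of $\phi_l$. The error is a small multiple of $\|\phi_lr\|^2$. The frozen operator is the Fourier multiplier $\cS(\rho_l,\eps|n|)/\rho_l$. Hence \eqref{stable} gives $\langle(\rho^{-1}+\sW)r,r\rangle\gtrsim\|r\|^2$. Since $r^2/\rho\le\int g^2\bd v$, it follows that $(1-c)\|g\|^2+\langle\sW r,r\rangle\ge0$ for some $c>0$.
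\end{proof}

By Lemma \ref{lem-coll}, for $0\le\sigma\le\eps$ the operator $\cL_\sigma$ is the sum of a multiplier comparable to $-\langle v\rangle$ and an operator bounded on $X^0$. So there is a constant $\Lambda$ such that $\sK=\Lambda\mathbf 1_{|v|\le\Lambda}$ satisfies
\begin{equation}\label{garding}
\langle(\cL_\sigma-\sK)f,w^2f\rangle\le-c\|f\|_{0,+}^2 .
\end{equation}
To follow the initial layer we use the function
\[
\beta(t)=\eps+e^{-\lambda t/\eps},\qquad\text{which satisfies}\quad \eps\le\beta\le2,\quad|\beta'|\le\tfrac\lambda\eps\beta,\quad\int_0^T\frac\beta\eps\bd t\lesssim1 .
\]
Here $\lambda>0$ is a small constant, fixed by the next two proofs.

\begin{lemma}\label{lem-top}
Let $Z\in\cX^0_{T'}$ solve $\cT Z=\eps^{-1}\cL Z+R$, and put $B(t)=\|Z(0)\|_0^2+\int_0^t\frac\eps\beta\|R\|_{0,-}^2$. Then
\[
\|Z(t)\|_0^2+\int_0^t\frac\beta\eps\|Z\|_{0,+}^2\lesssim B(t),\qquad\int_0^t\|Z\|_{0,+}^2\lesssim\eps B(t)+\int_0^tB .
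\]
\end{lemma}
\begin{proof}
Let $g$ be the solution of
\[
\cT g=\eps^{-1}(\cL^\sharp-\sK)g+\eps^{-1}M^{-1/2}\sK Z,\qquad g(0)=0 .
\]
This is a bounded perturbation of a damped transport equation. So $g$ exists in $C([0,T'];L^2)$, and $\langle v\rangle^{1/2}g$ is square integrable. With $Z_1=Z-\sqrt Mg$ we have
\begin{align}
\cT g&=\eps^{-1}\cL^\sharp g+\eps^{-1}M^{-1/2}\sK Z_1,\label{eq-g}\\
\cT(\sqrt Mg)&=\eps^{-1}\cL(\sqrt Mg)-\mathcal Jg+\eps^{-1}\sK Z_1,\label{eq-Mg}\\
\cT Z_1&=\eps^{-1}(\cL-\sK)Z_1+\mathcal Jg+R .\label{eq-Z1}
\end{align}

{\bf The estimate of $Z_1$.} By \eqref{eq-Z1}, \eqref{garding} and Lemma \ref{lem-model},
\[
\ddt\|Z_1\|_0^2+\frac c\eps\|Z_1\|_{0,+}^2\lesssim\eps\big(\|R\|_{0,-}^2+\|g\|^2\big).
\]
Take $\lambda\le c/2$, divide by $\beta$ and integrate. This yields
\begin{equation}\label{est-Z1}
\frac{\|Z_1(t)\|_0^2}{\beta(t)}+\int_0^t\frac{\|Z_1\|_{0,+}^2}{\eps\beta}\lesssim B(t)+\int_0^t\|g\|^2 .
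\end{equation}

{\bf The estimate of $g$.} Let $\mathcal O$ denote any quantity bounded by $C(\|g\|^2+\eps^{-1}\|Z_1\|_0\|g\|)$. By \eqref{eq-g} and \eqref{form},
\begin{equation}\label{est-g}
\frac12\ddt\|g\|^2\le-\sum_i\langle j,c_i\nabla\sA^ir\rangle+\mathcal O .
\end{equation}
Integrate \eqref{eq-Mg} in $v$ and use \eqref{mass}. We get the continuity equation
\[
\|\partial_tr+\divg(j+ur)\|\lesssim\|g\|+\eps^{-1}\|Z_1\|_0 .
\]
The operator $\sW$ maps $L^2$ into $H^1$, and $\sW$, $\partial_t\sW$ are bounded on $L^2$ uniformly in $\eps$. Hence
\[
\frac12\ddt\langle\sW r,r\rangle=\langle j+ur,\nabla\sW r\rangle+\mathcal O .
\]
By \eqref{gradA}, the commutator of $\nabla\sA^i$ with a Lipschitz function is bounded on $L^2$ uniformly in $\eps$. This has two consequences. First, $\|\nabla\sW r-\sum_ic_i\nabla\sA^ir\|\lesssim\|r\|$. Second, since each component of $\nabla\sA^i$ is skew-adjoint, $|\langle c_iur,\nabla\sA^ir\rangle|\lesssim\|r\|^2$. Therefore
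\[
\frac12\ddt\langle\sW r,r\rangle=\sum_i\langle j,c_i\nabla\sA^ir\rangle+\mathcal O .
\]
When we add this to \eqref{est-g}, the field terms cancel:
\begin{equation}\label{est-E}
\ddt\mathcal E(g)\lesssim\|g\|^2+\frac1\eps\|Z_1\|_0\|g\|\lesssim\frac\beta\eps\|g\|^2+\frac{\|Z_1\|_0^2}{\eps\beta}.
\end{equation}
Lemma \ref{lem-energy}, \eqref{est-Z1} and Gr\"onwall's inequality give $\|g(t)\|^2\lesssim B(t)$. The left-hand side of \eqref{est-Z1} is then also $O(B(t))$. Both claims follow, since $\|\sqrt Mg\|_{0,+}\lesssim\|g\|$ and $\beta\le2$.
\end{proof}

Below the top order we can afford to lose one derivative, and the local operator $L$ is enough.

\begin{lemma}\label{lem-relax}
Assume also that $\|U(t)\|_{H^{s-1}}\le A$, where $s\ge4$, and let $0\le\ell\le s-1$. Let $f\in\cX^\ell_{T'}$ be microscopic and solve $\partial_tf=\eps^{-1}Lf+R$. For every $C^1$ weight $\vartheta(t)>0$ with $\vartheta'\le2\lambda\eps^{-1}\vartheta$,
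\[
\vartheta(t)\|f(t)\|_\ell^2+\frac1\eps\int_0^t\vartheta\|f\|_{\ell,+}^2\lesssim\vartheta(0)\|f(0)\|_\ell^2+\eps\int_0^t\vartheta\|R\|_{\ell,-}^2 .
\]
\end{lemma}
\begin{proof}
Let $\ell=0$. As above, split $f=f_1+\sqrt Mg$, where $g(0)=0$ and
\[
\partial_tg=\eps^{-1}L^\sharp g+\eps^{-1}M^{-1/2}\sK f_1,\qquad\partial_tf_1=\eps^{-1}(L-\sK)f_1-(\partial_t\sqrt M)g+R .
\]
Since $f$ is microscopic, $\int\psi\sqrt Mg\bd v=-\int\psi f_1\bd v$. So the component of $g$ in the kernel of $L^\sharp$ has norm $O(\|f_1\|_0)$. The spectral gap and \eqref{garding} give
\[
\ddt\|g\|^2+\frac c\eps\|g\|^2\le\frac C\eps\|f_1\|_0^2,\qquad\ddt\|f_1\|_0^2+\frac c\eps\|f_1\|_{0,+}^2\le C\eps\big(\|R\|_{0,-}^2+\|g\|^2\big).
\]
Add a small multiple $c'$ of the first inequality to the second. For small $\eps$ we get
\[
\ddt\big(\|f_1\|_0^2+c'\|g\|^2\big)+\frac{c''}\eps\big(\|f_1\|_{0,+}^2+c'\|g\|^2\big)\lesssim\eps\|R\|_{0,-}^2 .
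\]
Take $\lambda\le c''/4$, multiply by $\vartheta$ and integrate. This proves the case $\ell=0$.

For $1\le|\alpha|\le s-1$, the function $\partial^\alpha f$ is microscopic. It solves the same equation with source $\partial^\alpha R+\eps^{-1}[\partial^\alpha,L]f$. By \eqref{moser3} and Lemma \ref{lem-coll}, $\|[\partial^\alpha,L]f\|_{0,-}\lesssim\|f\|_{|\alpha|-1,+}$. The lemma follows by induction on $\ell$.
\end{proof}

\section{A priori estimates of the nonlinear equation}
We now work under the assumptions of Theorem \ref{thm-main}. Constants depend only on $\bar U,T,s,q,\chi$. Let $\mathcal K$ be a small closed tubular neighborhood of the range of $\bar U$, as required in Section \ref{sec-linear}. We consider a solution $F\in\cX^s_{T'}$, with $T'\le T$, such that
\begin{equation}\label{boot}
\|U(t)-\bar U(t)\|_{H^{s-1}}+\|G(t)\|_{s-1}\le\eta\qquad\text{on }[0,T'].
\end{equation}
The number $\eta\le1$ is so small that the segment from $\bar U(t,x)$ to $U(t,x)$ lies in $\mathcal K$. Put
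\[
\cN(F)=v\cdot\nabla F-\eps^{-1}\big(E_\eps(F)-E_0(F)\big).
\]
Since $E_0(F)=LG+\chi(\rho)Q(G,G)$ is microscopic, \eqref{enskog} gives
\begin{equation}\label{eq-G}
\partial_tU=-\int\psi\,\cN(F)\bd v,\qquad\partial_tG=\frac1\eps\big(LG+\chi(\rho)Q(G,G)\big)-(I-P)\cN(F).
\end{equation}

\begin{lemma}\label{lem-apriori}
There are $\eta,\delta_1,\eps_1>0$ with the following property. If $\eps\le\eps_1$, $\|F(0)-\bar M(0)\|_s\le\delta_1$ and \eqref{boot} holds, then for $t\le T'$,
\begin{gather}
\|F(t)\|_s^2+\int_0^t\|F\|_{s,+}^2+\int_0^t\frac{\|G\|_{s-1,+}^2}{\eps\beta}\lesssim1,\qquad\|G(t)\|_{s-1}^2\lesssim\|G(0)\|_{s-1}^2+\eps,\label{ap1}\\
\|G(t)\|_{s-2}^2+\frac1\eps\int_0^te^{-2\lambda(t-t')/\eps}\|G(t')\|_{s-2,+}^2\bd t'\lesssim e^{-2\lambda t/\eps}\|G(0)\|_{s-2}^2+\eps^2 .\label{ap2}
\end{gather}
\end{lemma}

\begin{remark}
We cannot apply Lemma \ref{lem-top} to $\partial^\alpha F$, because $\partial^\alpha M$ has a microscopic part of order one when $|\alpha|\ge2$. We apply it to $Z_\alpha=M_U\partial^\alpha U+\partial^\alpha G$ instead. To reach the time $T$, the resulting inequality has to be linear in the highest norm.
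\end{remark}

\begin{proof}
{\bf Step 1. The first order terms.} Let $N=\|U\|_{H^s}^2+\|G\|_s^2$, so that $N\gtrsim1$. By \eqref{boot}, $\|F\|_{s-1}\lesssim1$, and $\|F\|_s^2\lesssim N$. Write $E_\eps-E_0=\int_0^\eps\partial_\sigma E_\sigma\bd\sigma$. The derivative $\partial_\sigma$ puts one $x$-derivative on $\chi(\rho)$ or on the second factor $F$. Since $s-1\ge3$, \eqref{moser1} and Lemma \ref{lem-coll} give, for $2\le\ell\le s-1$,
\[
\|\cN(F)\|_{\ell,-}\lesssim\|F\|_{\ell+1,+}+\|F\|_{\ell+1}\|F\|_{2,+},\qquad\|\partial_tU\|_{H^\ell}\lesssim\|F\|_{\ell+1}.
\]
The second bound follows from the first one with $q/2$ in place of $q$. With $\ell=2$ it shows that \eqref{standing} holds with $A\lesssim1$. For $R=-(I-P)\cN(F)$ we deduce
\begin{equation}\label{est-R}
\|R\|_{s-2,-}\lesssim1+\|G\|_{s-1,+},\qquad\|R\|_{s-1,-}\lesssim\sqrt N(1+\|G\|_{2,+})+\|G\|_{s,+}.
\end{equation}
For $\ell\in\{s-2,s-1\}$ we also have $\|\chi(\rho)Q(G,G)\|_{\ell,-}\lesssim\eta\|G\|_{\ell,+}$. We fix $\eta$ so small that this term is absorbed in Lemma \ref{lem-relax}. Then, for these two values of $\ell$,
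\begin{equation}\label{est-G}
\vartheta(t)\|G(t)\|_\ell^2+\frac1\eps\int_0^t\vartheta\|G\|_{\ell,+}^2\lesssim\vartheta(0)\|G(0)\|_\ell^2+\eps\int_0^t\vartheta\|R\|_{\ell,-}^2 .
\end{equation}

{\bf Step 2. The kinetic part.} Define $R_\alpha=\cT Z_\alpha-\eps^{-1}\cL Z_\alpha$ and
\[
B(t)=1+\sum_{|\alpha|\le s}\Big(\|Z_\alpha(0)\|_0^2+\int_0^t\frac\eps\beta\|R_\alpha\|_{0,-}^2\Big).
\]
This function is finite and continuous by \eqref{est-Ralpha} below, and $B(0)\lesssim1$. We have $\partial^\alpha U=\int\psi Z_\alpha\bd v$ and $\partial^\alpha G=(I-P)Z_\alpha$. So Lemma \ref{lem-top} gives
\begin{equation}\label{est-N}
N(t)+\int_0^t\frac\beta\eps\|G\|_{s,+}^2\lesssim B(t),\qquad\int_0^t\|G\|_{s,+}^2\lesssim\eps B(t)+\int_0^tB .
\end{equation}
Suppose that $B(t)\le K$, where $K$ will be chosen at the end, and that $\eps K$ is small. The implicit constants below do not depend on $K$.

Let $D(t)=\int_0^t\|G\|_{s-1,+}^2/(\eps\beta)$, so that $\int_0^t\|G\|_{s-1,+}^2\le2\eps D(t)$. Use \eqref{est-G} with $\ell=s-1$ and $\vartheta=1/\beta$, together with \eqref{est-R} and \eqref{est-N}. We get $D\lesssim1+\int_0^tB+\eps KD$, and hence
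\begin{equation}\label{est-D}
D(t)\lesssim1+\int_0^tB\lesssim K,\qquad\int_0^t\|G\|_{s-1,+}^2\lesssim\eps K\le1 .
\end{equation}
The choices $(\ell,\vartheta)=(s-1,1)$ and $(s-2,1/\beta)$ then give
\begin{equation}\label{est-low}
\|G(t)\|_{s-1}^2\lesssim\|G(0)\|_{s-1}^2+\eps K,\qquad\int_0^t\frac{\|G\|_{s-2,+}^2}{\eps\beta}\lesssim1 .
\end{equation}
Finally take $\ell=s-2$ and $\vartheta=e^{2\lambda t/\eps}$. Since $e^{-2\lambda(t-t')/\eps}\beta(t')\le\beta(t)$ for $t'\le t$,
\begin{equation}\label{est-point}
\text{left-hand side of \eqref{ap2}}\lesssim e^{-2\lambda t/\eps}\|G(0)\|_{s-2}^2+\eps^2+\eps^2\beta(t)K .
\end{equation}
As $s-2\ge2$, this implies $\|G\|_2^2\lesssim\eps^2+(\delta_1^2+\eps K)\beta^2$.

{\bf Step 3. The highest derivatives.} We have $\cT F=M_U\cT U+\cT G$. Since $G$ has zero density,
\[
E_\eps(F)=E_\eps(M)+\cL G+\cC_\eps(\chi(\rho);G,G).
\]
Applying $\partial^\alpha$, we find $R_\alpha=I_0+\eps^{-1}(I_1+I_2+I_3)$, where
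\begin{align*}
I_0&=(\cT M_U)\partial^\alpha U-[\partial^\alpha,M_U]\cT U,& I_1&=\partial^\alpha E_\eps(M)-\cL(M_U\partial^\alpha U),\\
I_2&=[\partial^\alpha,\cL]G,& I_3&=\partial^\alpha\cC_\eps(\chi(\rho);G,G).
\end{align*}
By \eqref{moser1}, \eqref{moser2}, Lemma \ref{lem-coll} and Step 1,
\[
\|I_0\|_0\lesssim\sqrt N,\qquad\|I_2\|_{0,-}+\|I_3\|_{0,-}\lesssim\|G\|_{s-1,+}+\sqrt N\|G\|_{2,+}+\|G\|_2\|G\|_{s,+}.
\]

We claim that $\|I_1\|_0\lesssim\eps\sqrt N$. Let $V_\sigma=(U(x),U(x+\frac\sigma2\omega),U(x+\sigma\omega))$. Then $E_\sigma(M)=\int\Psi(V_\sigma,\omega,v)\bd\omega$, where $\Psi$ is smooth in $V$ and each of its $V$-derivatives is $O(e^{-q'|v|^2})$. Put
\[
I(\sigma)=\partial^\alpha E_\sigma(M)-\cL_\sigma(M_U\partial^\alpha U)=\int\big(\partial^\alpha[\Psi(V_\sigma)]-\mathrm D\Psi(V_\sigma)\partial^\alpha V_\sigma\big)\bd\omega .
\]
Since $E_0$ vanishes on all local Maxwellians, $I(0)=0$. For $\alpha\ne0$, the integrand is a sum of terms
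\[
\mathrm D^n\Psi(V_\sigma)(\partial^{\alpha_1}V_\sigma,\dots,\partial^{\alpha_n}V_\sigma),\qquad n\ge2,\quad\alpha_i\neq0,\quad\textstyle\sum\alpha_i=\alpha .
\]
The derivative $\partial_\sigma$ adds one $x$-derivative on a translate of $U$. So each term of $\partial_\sigma I$ contains at least two translates of $\nabla U$, on which at most $s-1$ further derivatives fall in total. By \eqref{moser1}, $\|\partial_\sigma I\|_0\lesssim\|U\|_{H^s}$. For $\alpha=0$ the same bound holds, since $\partial_\sigma I$ involves only $U$ and $\nabla U$. This proves the claim. Altogether,
\begin{equation}\label{est-Ralpha}
\|R_\alpha\|_{0,-}\lesssim\sqrt N+\eps^{-1}\big(\|G\|_{s-1,+}+\sqrt N\|G\|_{2,+}+\|G\|_2\|G\|_{s,+}\big).
\end{equation}
This step used only \eqref{boot}.

{\bf Step 4. Conclusion.} Insert \eqref{est-Ralpha} into the definition of $B$. The last term contributes
\[
\int_0^t\frac{\|G\|_2^2\|G\|_{s,+}^2}{\eps\beta}\lesssim\int_0^t\|G\|_{s,+}^2+(\delta_1^2+\eps K)\int_0^t\frac\beta\eps\|G\|_{s,+}^2 .
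\]
With \eqref{est-N} and \eqref{est-D}, we arrive at
\[
B(t)\lesssim1+(\delta_1^2+\eps K)K+\int_0^t\Big(1+\frac{\|G\|_{2,+}^2}{\eps\beta}\Big)B .
\]
Suppose that $(\delta_1^2+\eps K)K\le1$. Then Gr\"onwall's inequality and \eqref{est-low} give $B(t)\le K_0$, with $K_0\ge B(0)$ independent of $K$. We choose $K=2K_0$, and then $\delta_1$ and $\eps_1$ small. By continuity, $B\le K_0$ on $[0,T']$. Now \eqref{ap1} and \eqref{ap2} follow from \eqref{est-N}--\eqref{est-point}.
\end{proof}

\section{Construction of local solutions}
\begin{lemma}\label{lem-local}
Fix $\eps>0$. Let $0\le F_0\in X^s$ have density in $(0,\rho_{\max})$. For some $T_1>0$, equation \eqref{enskog} has a unique solution $F\in\cX^s_{T_1}$ with $F(0)=F_0$, and $F\ge0$. The solution can be continued as long as its $\cX^s$ norm stays bounded and its density stays in a compact subset of $(0,\rho_{\max})$.
\end{lemma}
\begin{proof}
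Here the constants may depend on $\eps$ and $F_0$. Write $E_\eps(F)=E^+(F)-\nu[F]F$. Let $\mathcal U$ be the set of nonnegative $F\in C([0,T_1];X^s)$ which stay in a small closed ball around $F_0$. By Lemma \ref{lem-coll}, $E^+$ is Lipschitz from this ball to $X^s$. Since $\xi_+=(v\cdot\omega)_++O(|v_*|)$, we have on the ball
\[
\nu[F]\ge c\langle v\rangle-C,\qquad\|\nu[F]\|_{H^s}\lesssim\langle v\rangle,\qquad\|\nu[F]-\nu[\tilde F]\|_{H^s}\lesssim\langle v\rangle\|F-\tilde F\|_s .
\]
The equation $\cT f+\eps^{-1}\nu[F]f=R$ is solved along characteristics, and $f\ge0$ if $f(0)\ge0$ and $R\ge0$. The energy identity, \eqref{moser3} and induction on the number of derivatives give, for $T_1\le1$,
\begin{equation}\label{est-local}
\|f\|_{\cX^s_{T_1}}\lesssim\|f(0)\|_s+\|R\|_{L^2X^s_-}.
\end{equation}
Let $\Gamma(F)$ be the solution with $f(0)=F_0$ and $R=\eps^{-1}E^+(F)$. Let $F^\flat$ be the solution with the same datum, coefficient $\nu[F_0]$ and $R=0$.

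As $T_1\to0$, both $\sup_t\|F^\flat-F_0\|_s$ and $a(T_1):=\sqrt{T_1}+\|F^\flat\|_{L^2X_+^s}$ tend to zero. Apply \eqref{est-local} to differences. We first get $\|\Gamma(F)-F^\flat\|_{\cX^s_{T_1}}\lesssim a(T_1)$. Hence $\|\Gamma(F)\|_{L^2X^s_+}\lesssim a(T_1)$, and then
\[
\|\Gamma(F)-\Gamma(\tilde F)\|_{\cX^s_{T_1}}\lesssim a(T_1)\sup_t\|F-\tilde F\|_s .
\]
So $\Gamma$ is a contraction of $\mathcal U$ for small $T_1$. The difference estimate does not use the sign of $F$, so it also gives uniqueness.

Finally, suppose that the stated bounds hold on $[0,T_2)$. Then $F\in L^2X^s_+$ and $\cT F\in L^2X^s_-$ on this interval. So $F$ has a limit in $X^s$ at $T_2$, from which we restart.
\end{proof}

\section{The convergence rate}
\subsection{The conservation laws}\label{sec-cons}
Collisions carry momentum and energy over the distance $\sigma$. We recall how this transfer is written as a flux (see \cite{CC,CCG}). Put
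\[
J_\sigma(x,\omega)=\chi(\rho(x))\iint\xi_+F(x-\tfrac\sigma2\omega,v)F(x+\tfrac\sigma2\omega,v_*)\big(\psi(v)-\psi(v')\big)\bd v\bd v_*,
\]
where $\psi(v)-\psi(v')=\xi\,\big(0,\ \omega,\ \frac12\omega\cdot(v+v_*)\big)$. The collision involution gives $\int\psi E_\sigma(F)\bd v=-\int J_\sigma(x+\frac\sigma2\omega,\omega)\bd\omega$. Exchanging $v$ and $v_*$ shows that $J_\sigma$ is odd in $\omega$. Therefore
\[
\int\psi E_\sigma(F)\bd v=-\sigma\divg\Pi_\sigma[F],\qquad\Pi_\sigma[F]=\frac12\int_{\mathbb S^2}\int_{-1/2}^{1/2}\omega\otimes J_\sigma(x+\tau\sigma\omega,\omega)\bd\tau\bd\omega .
\]
So $U$ is conserved, and we define $\sP$ and $\sq$ by writing its flux as
\begin{equation}\label{totalflux}
\int v\otimes\psi\,F\bd v+\Pi_\eps[F]=\big(\rho u,\ \rho u\otimes u+\sP,\ \rho eu+\sP u+\sq\big).
\end{equation}

Let $\mathsf c=v-u$, $\sP_0=\int\mathsf c\otimes\mathsf c\,F\bd v$ and $\sq_0=\frac12\int|\mathsf c|^2\mathsf c\,F\bd v$. At $\sigma=0$, the symmetry $\omega\mapsto-\omega$ allows us to replace $\xi_+^2$ by $\frac12\xi^2$ in $\Pi_0$. Using $\int\omega_i\omega_j\omega_k\omega_l\bd\omega=\frac{4\pi}{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, we get
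\begin{equation}\label{Pi0}
\Pi_0[F]=\big(0,\ \sP_1,\ \sP_1u+\tfrac35Y\sq_0\big),\qquad\sP_1=\tfrac15Y\big(2\sP_0+(\operatorname{tr}\sP_0)I\big).
\end{equation}
For $F=M$ this gives $\sP_1=Y\rho\theta I$. Thus $\mathsf f(U)=\int v\otimes\psi\,M\bd v+\Pi_0[M]$ is the flux of \eqref{euler}.

\subsection{The convergence rate of the fluid part}
\begin{lemma}\label{lem-rate}
Under the assumptions of Lemma \ref{lem-apriori}, estimate \eqref{main2} holds on $[0,T']$.
\end{lemma}
\begin{proof}
We have $\partial_tU+\divg\mathsf f(U)=-\divg\mathsf d$, where
\[
\mathsf d=\int v\otimes\psi\,G\bd v+\big(\Pi_0[F]-\Pi_0[M]\big)+\int_0^\eps\partial_\sigma\Pi_\sigma[F]\bd\sigma .
\]
The first two terms are linear in $G$, by \eqref{Pi0}. The derivative $\partial_\sigma$ costs one $x$-derivative. So \eqref{ap1} gives $\|\mathsf d\|_{H^{s-1}}\lesssim\|G\|_{s-1}+\eps$, and
\[
\int_0^{T'}\|\mathsf d\|_{H^{s-1}}\lesssim\eps+\Big(\int_0^{T'}\eps\beta\Big)^{1/2}\Big(\int_0^{T'}\frac{\|G\|_{s-1}^2}{\eps\beta}\Big)^{1/2}\lesssim\eps .
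\]
The difference $V=U-\bar U$ solves
\[
\partial_tV+\sum_i\mathrm D\mathsf f_i(U)\partial_iV=-\divg\mathsf d-\sum_i\big(\mathrm D\mathsf f_i(U)-\mathrm D\mathsf f_i(\bar U)\big)\partial_i\bar U .
\]
This system is symmetrizable. Moreover $U$ is Lipschitz in $(t,x)$ and bounded in $H^s$. The last sum is $O(\|V\|_{H^{s-2}})$ in $H^{s-2}$. The $H^{s-2}$ energy estimate, with \eqref{moser3} for the commutators, and Gr\"onwall's inequality give \eqref{main2}.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}
Let $\delta\le\delta_1$ be small. Let $T'\le T$ be the supremum of the times up to which the solution of Lemma \ref{lem-local} exists and satisfies \eqref{boot}. Then $T'>0$. By \eqref{ap1} and Lemma \ref{lem-local}, the solution extends beyond $T'$.

Interpolate between Lemma \ref{lem-rate} and the $H^s$ bound on $U-\bar U$, and use the second estimate in \eqref{ap1}. This shows that the left-hand side of \eqref{boot} is $O((\delta+\eps)^{1/2})$ on $[0,T']$. It is less than $\eta/2$ if $\delta$ and $\eps_0$ are small. By continuity, $T'=T$. The estimates \eqref{main1}, \eqref{main2} and \eqref{main3} now follow from \eqref{ap1}, Lemma \ref{lem-rate} and \eqref{ap2}. \qed

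\section{The Navier--Stokes order}
In this section we prove Theorem \ref{thm-ns}. The algebra is Enskog's, and we include it in order to fix the constants. The new point is the error estimate.

\subsection{The first correction}
Let $\cN_0(M)=v\cdot\nabla M-\partial_\sigma E_\sigma(M)|_{\sigma=0}$. Changing $\omega$ to $-\omega$ in the gain term, we find
\[
-\partial_\sigma E_\sigma(M)|_{\sigma=0}=\iint\xi_+M(v)M(v_*)\Big[\omega\cdot\nabla\chi+\chi\,\omega\cdot\nabla\big(\ln M(v_*')+\ln M(v_*)\big)\Big]\bd\omega\bd v_* .
\]
The bracket is odd in $\omega$, so $\xi_+$ may be replaced by $\xi/2$. Put $a=\mathsf c\cdot\omega$ and integrate in $v_*$. Modulo the range of $P$, the result is
\[
\frac{\rho\chi}2M\int\Big(\frac{a^2}\theta\,\omega\otimes\omega:\nabla u+\frac{a^3}{2\theta}\,\omega\cdot\nabla\ln\theta\Big)\bd\omega .
\]
Evaluating this integral and adding $v\cdot\nabla M$, we obtain
\begin{equation}\label{N0}
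(I-P)\cN_0(M)=\big(1+\tfrac25Y\big)h_u+\big(1+\tfrac35Y\big)h_\theta ,
\end{equation}
where
\[
h_u=\frac{\mathsf c\otimes\mathsf c:\mathsf D(u)}{2\theta}M,\qquad h_\theta=\Big(\frac{|\mathsf c|^2}{2\theta}-\frac52\Big)\mathsf c\cdot\nabla\ln\theta\;M .
\]
Let $G_u$ and $G_\theta$ be the microscopic solutions of $\chi^{-1}LG_u=h_u$ and $\chi^{-1}LG_\theta=h_\theta$. They are respectively even and odd in $\mathsf c$. The coefficients $\mu_0$ and $\kappa_0$ are defined by
\begin{equation}\label{dilute}
\int\mathsf c\otimes\mathsf c\,G_u\bd v=-\mu_0\mathsf D(u),\qquad\frac12\int|\mathsf c|^2\mathsf c\,G_\theta\bd v=-\kappa_0\nabla\theta .
\end{equation}
Let $\bar G$ be the function $\chi^{-1}\big[(1+\frac25Y)G_u+(1+\frac35Y)G_\theta\big]$, computed for the \emph{Euler solution} $\bar U$. With bars denoting quantities at $\bar U$, we have $\bar L\bar G=(I-\bar P)\cN_0(\bar M)$.

\begin{lemma}\label{lem-CE}
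Under the assumptions of Theorem \ref{thm-ns}, we have $\|G(t)-\eps\bar G(t)\|_0\lesssim\eps^2$ for $t\ge4\lambda^{-1}\eps|\ln\eps|$.
\end{lemma}
\begin{remark}
Subtracting $\eps\bar G$ amounts to one integration by parts in time against the fast relaxation. As in \cite{JZ}, the time derivative falls only on the limit solution. What remains is controlled by the distance to the limit.
\end{remark}
\begin{proof}
We first check that $\bar G$ is regular. For a fixed state, $L$ is an isomorphism between the microscopic functions of $v$ in $X_+^0$ and those in $X_-^0$. It is injective by Lemma \ref{lem-relax}, applied to a stationary solution with $\vartheta=1$ and $\eps\to0$.

To solve $Lf=R$, first solve $(L-\sK)f_1=R$ by \eqref{garding} and the Lax--Milgram lemma. Then $\sK f_1=Lf_1-R$ is microscopic and has compact support. By the spectral gap, $Lf_2=-\sK f_1$ has a solution in $L^2(M^{-1})\subset X^0_+$. Take $f=(I-P)(f_1+f_2)$.

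The operator $L$ depends smoothly on the state, hence so does its inverse. Thus $\bar G$ is linear in $\nabla\bar U$, with coefficients that are smooth functions of $\bar U$. It follows that $\|\bar G\|_{2,+}+\|\partial_t\bar G\|_{0,+}\lesssim1$.

By \eqref{eq-G}, the microscopic function $f=G-\eps\bar G$ solves $\partial_tf=\eps^{-1}Lf+R$, with
\[
R=(L-\bar L)\bar G+\big[(I-\bar P)\cN_0(\bar M)-(I-P)\cN(F)\big]+\eps^{-1}\chi(\rho)Q(G,G)-\eps\partial_t\bar G .
\]
Taylor's formula in $\sigma$ gives $\|\cN(M)-\cN_0(M)\|_0\lesssim\eps$. By Lemma \ref{lem-coll}, $\|\cN(F)-\cN(M)\|_{0,-}\lesssim\|G\|_{2,+}$. By Theorem \ref{thm-main}, $\|U-\bar U\|_{H^2}\lesssim\eps$ and $\|G\|_2\lesssim\beta$. Hence $\|R\|_{0,-}\lesssim\eps+\eps^{-1}\beta\|G\|_{2,+}$. Lemma \ref{lem-relax} with $\vartheta=e^{2\lambda t/\eps}$ gives
\[
\|f(t)\|_0^2\lesssim e^{-2\lambda t/\eps}+\eps^4+\frac1\eps\int_0^te^{-2\lambda(t-t')/\eps}\beta(t')^2\|G(t')\|_{2,+}^2\bd t' .
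\]
For the times considered, $e^{-\lambda t/\eps}\le\eps^4$. The part $t'\le t/2$ of the last term is $O(e^{-\lambda t/\eps})$, by \eqref{ap1}. For $t'\ge t/2$ we have $\beta(t')\le2\eps$, so this part is $O(\eps^4)$, by \eqref{ap2}.
\end{proof}

\subsection{The proof of Theorem \ref{thm-ns}}
For the times considered, $\|F-\bar M\|_2\lesssim\eps$. By Taylor's formula and \eqref{main1},
\[
\Pi_\eps[F]=\Pi_0[F]+\eps\,\partial_\sigma\Pi_\sigma[\bar M]|_{\sigma=0}+O(\eps^2)\qquad\text{in }L^2(\T^3).
\]
By \eqref{Pi0}, the kinetic flux and $\Pi_0[F]$ together contribute
\[
pI+\big(1+\tfrac25Y\big)\int\mathsf c\otimes\mathsf c\,G\bd v\quad\text{to }\sP,\qquad\big(1+\tfrac35Y\big)\frac12\int|\mathsf c|^2\mathsf c\,G\bd v\quad\text{to }\sq .
\]
By Lemma \ref{lem-CE} and \eqref{dilute}, these give the terms with $\mu_0$ and $\kappa_0$ in \eqref{coeff}, up to $O(\eps^2)$.

It remains to compute $\partial_\sigma\Pi_\sigma[M]$ at $\sigma=0$ for a local Maxwellian. The shift $\tau\sigma\omega$ does not contribute, because $\int\tau\bd\tau=0$. In $J_\sigma$, the derivative produces the factor $\frac12\omega\cdot\nabla(\ln M(v_*)-\ln M(v))$. Put $\xi^\dagger=(v+v_*-2u)\cdot\omega$. After averaging over the velocity components orthogonal to $\omega$, this factor becomes
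\[
-\frac\xi{2\theta}\,\omega\otimes\omega:\nabla u-\frac{\xi\xi^\dagger}{4\theta^2}\,\omega\cdot\nabla\theta .
\]
Under the probability $\rho^{-2}M(v)M(v_*)\bd v\bd v_*$, the variables $\xi$ and $\xi^\dagger$ are independent centered Gaussians of variance $2\theta$. In particular, the mean of $\xi_+^3$ is $4\theta^{3/2}/\sqrt\pi$. Integrating in $\omega$, we find
\[
\partial_\sigma\Pi_\sigma[M]|_{\sigma=0}=\big(0,\ \sP_2,\ \sP_2u-\tfrac32\zeta\nabla\theta\big),\qquad\sP_2=-\zeta\big(\tfrac35\mathsf D(u)+(\divg u)I\big).
\]
These are the terms with $\zeta$. So far all terms of order $\eps$ are evaluated at $\bar U$. Since $\|U-\bar U\|_{H^2}\lesssim\eps$, we may replace $\bar U$ by $U$ in them. \qed

\appendix
\section{Analysis of the spectrum at unstable densities}
We prove Theorem \ref{thm-unstable}, dropping the bars on the constant state. In the variables $(t/\eps,x/\eps)$, equation \eqref{enskog} becomes the same equation with $\eps=1$. We work in these variables, with functions of $(x_1,v)$ that have period $2\pi/k_0$ in $x_1$. Put $\mathcal G=-v\cdot\nabla+\cL_1$ and $W(k)=(\cS(\rho,|k|)-1)/\rho$.

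\smallskip
{\bf Step 1. A growing mode.} Let $k=k_0$ and $W=W(k)$. On functions $e^{ikx_1}\sqrt Mg(v)$, the operator $\mathcal G$ acts on $g\in L^2(\R^3;\mathbb C)$. We write this action as
\[
g\mapsto\cB g-ikW\langle g,\sqrt M\rangle v_1\sqrt M ,
\]
which defines $\cB$. Let $h=g/\sqrt M$. By \eqref{form},
\[
\operatorname{Re}\langle\cB g,g\rangle=-\frac\chi4\int\xi_+M(v)M(v_*)\big|h(v')-h(v)+e^{ik\omega_1}\big(h(v_*')-h(v_*)\big)\big|^2 .
\]
So $\cB$ is dissipative. As it is a bounded perturbation of a multiplier with negative real part, it generates a contraction semigroup. For $g=\sqrt M$ we have $\Sigma'=\Sigma$, and \eqref{gradA} gives $\cB\sqrt M=-ikv_1\sqrt M$.

The operator $\cB$ is injective. Indeed, if $\cB g=0$, then the expression inside the modulus vanishes for $\xi>0$. By the collision involution it also vanishes for $\xi<0$. Comparing $\omega$ with $-\omega$, we get $h(v_*')=h(v_*)$ almost everywhere. So $h$ is constant, and $\cB\sqrt M\ne0$ forces $h=0$.

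By the mean ergodic theorem, $\tau(\tau-\cB)^{-1}\to0$ strongly as $\tau\downarrow0$. Also $\tau(\tau-\cB)^{-1}\to I$ strongly as $\tau\to\infty$. Consider
\[
\Delta(\tau)=\cS(\rho,k)-W\langle\tau(\tau-\cB)^{-1}\sqrt M,\sqrt M\rangle,\qquad\tau>0 .
\]
This function is continuous. It is real, because $\cB$ commutes with $g(v)\mapsto\overline{g(-v)}$. Its limits at $0$ and $\infty$ are $\cS(\rho,k)<0$ and $1$, so it has a zero $\tau_*>0$. The function $g=W(\tau_*-\cB)^{-1}\cB\sqrt M$ then satisfies
\[
\langle g,\sqrt M\rangle=\cS(\rho,k)-W\rho=1,\qquad(\tau_*-\cB)g=-ikWv_1\sqrt M .
\]
Thus $e^{ikx_1}\sqrt Mg\in X^s$ is an eigenfunction of $\mathcal G$ with eigenvalue $\tau_*$.

\smallskip
{\bf Step 2. The growth bound.} The semigroup $e^{t\mathcal G}$ acts separately on the Fourier modes $k\in k_0\mathbb Z$. On one mode, use the splitting \eqref{eq-g}--\eqref{eq-Z1}, in which now $\mathcal J=0$. Then $Z_1$ decays exponentially. The energy $\mathcal E=\|g\|^2+W(k)|r|^2$ satisfies $\mathcal E'\lesssim\|Z_1\|_0\|g\|$, since all other errors in \eqref{est-E} came from derivatives of $U$. Moreover $\mathcal E\ge\min(1,\cS)\|g\|^2$.

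So $e^{t\mathcal G}$ is bounded, uniformly in $t$ and $k$, on the modes where $\cS\ge\frac12$. The same is true for $k=0$, where there is no field term and we use $\|g\|^2$ as the energy. Only finitely many modes remain. Let $\tau_0\ge\tau_*$ be the largest of their growth bounds, attained at $k_1\ne0$. For every $\iota>0$,
\[
\|e^{t\mathcal G}\|_{X^s\to X^s}\le C_\iota e^{(\tau_0+\iota)t},
\]
while on the mode $k_1$ the norm of $e^{t\mathcal G}$ is at least $e^{\tau_0t}$ for every $t$.

\smallskip
{\bf Step 3. The nonlinear solution.} For $F=M+f$, the equation is $\partial_tf=\mathcal Gf+\mathcal Q(f)$. By Lemma \ref{lem-coll}, $\|\mathcal Q(f)\|_{s,-}\lesssim\|f\|_s\|f\|_{s,+}$ for small $\|f\|_s$, with the corresponding bound for differences. By \eqref{garding} and a contraction in $\cX_1^s$, small data have a solution on $[0,1]$, and
\[
f(1)=e^{\mathcal G}f(0)+O(\|f(0)\|_s^2).
\]
Suppose that $\|f(0)\|_s\lesssim\delta$, and let $l$ be an integer such that $\delta e^{(\tau_0+\iota)l}$ is small. By iteration, the solution exists on $[0,l]$, and
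\begin{equation}\label{iter}
\|f(l)-e^{l\mathcal G}f(0)\|_s\lesssim\delta^2e^{2(\tau_0+\iota)l}.
\end{equation}
Given a large $l$, choose $\phi(v)$ with $\|w\phi\|=1$ such that $e^{l\mathcal G}$ amplifies $e^{ik_1x_1}\phi$ by at least $\frac12e^{\tau_0l}$. Take
\[
\delta=e^{-(\tau_0+3\iota)l},\qquad f(0)=\delta\big(|\phi|+\operatorname{Re}(e^{ik_1x_1}\phi)\big)\ge0 .
\]
Then $F\ge0$ by Lemma \ref{lem-local}, whose proof applies on any torus. The $k_1$-th Fourier coefficient of $e^{l\mathcal G}f(0)$ has norm at least $ce^{-3\iota l}$. The error in \eqref{iter} is $O(e^{-4\iota l})$. So the same lower bound holds for $f(l)$, with a smaller $c$.

Finally let $\eps=k_0/n$ and $l=\lceil(d+s+1)|\ln\eps|/\tau_0\rceil$. In the original variables the solution is $2\pi$-periodic, and $\|F(0)-M\|_s\lesssim\delta\eps^{-s}\le\eps^{d+1}$. At time $t_\eps=\eps l$, its Fourier coefficient at frequency $k_1/\eps$ has norm at least $c\,\eps^{3\iota(d+s+1)/\tau_0}$. Choosing $\iota$ with $3\iota(d+s+1)<\gamma\tau_0$ proves the theorem. \qed

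\end{document}
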